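\documentclass[11pt,a4paper]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm,enumerate}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{mthm}{Theorem}
\renewcommand{\themthm}{\Alph{mthm}}
\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\cI}{\mathcal I}
\newcommand{\cM}{\mathcal M}
\newcommand{\cA}{\mathcal A}
\newcommand{\pv}{\mathrm{pv}}
\newcommand{\sign}{\operatorname{sign}}

\title{The rate of convergence for charged particles in 1D\\ with annihilation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study $n$ particles of both signs on the line which interact logarithmically and annihilate when they collide. Van Meurs, Peletier and Po\v z\'ar proved that their cumulative charge converges locally uniformly to the solution of a nonlocal Hamilton--Jacobi equation.

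We show that for Lipschitz initial data the error in the supremum norm is at most $Cn^{-2/3}(\log n)^{1/3}$. The estimate holds through all collisions, for every pattern of signs, and uniformly over all time-dependent applied loads. In this generality the exponent $2/3$ is optimal. We also show that first-order convergence fails even without a load: for one fixed Lipschitz datum, an initial error $O(1/n)$ grows to at least $n^{-1+1/600}$ along a subsequence.
\end{abstract}

\section{Introduction}

This paper concerns particles at positions $x_1,\dots,x_n\in\R$, with signs $b_i\in\{-1,0,1\}$, which move according to
\begin{equation}\label{Pn}\tag{$P_n$}
\left\{\begin{aligned}
&\frac{dx_i}{dt}=b_i\Big(\frac1n\sum_{j\ne i}\frac{b_j}{x_i-x_j}+\lambda(t)\Big),\qquad i=1,\dots,n,\\
&\text{particles of opposite sign annihilate when they meet.}
\end{aligned}\right.
\end{equation}
An annihilated particle has $b_i=0$ and plays no further role. The system models parallel dislocations in one slip plane, and the \emph{load} $\lambda\in C^1([0,\infty))$ is the applied shear stress. We compare the cumulative charge
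\[
u_n(t,x):=\frac1n\sum_{i\,:\,x_i(t)\le x}b_i(t)
\]
with the viscosity solution $u$ of
\begin{equation}\label{HJ}\tag{HJ}
u_t=\big(\cI[u]-\lambda(t)\big)|u_x|,\qquad
\cI[u](x):=\pv\int_\R\big(u(x+z)-u(x)\big)\frac{dz}{z^2}.
\end{equation}
The initial data are denoted by $u_n^\circ$ and $u^\circ$.

\subsection{Motivation}

For $\lambda=0$, the main theorem of van Meurs, Peletier and Po\v z\'ar \cite[Theorem 4.1]{MPP} states that if $u_n^\circ\to u^\circ$ uniformly and $u^\circ$ is bounded and uniformly continuous, then $u_n\to u$ locally uniformly. It builds on the theory of \eqref{HJ} in \cite{IMR,BKM}, and it removes the regularization of the interaction used in \cite{FIM,MM}. Since then, van Meurs \cite{vM} has extended the limit to a large class of potentials and to static external forces, and Patrizi and Sangsawang \cite{PS} have derived \eqref{HJ} from the Peierls--Nabarro model. These results are qualitative. Rates for a related stochastic lattice model have been measured numerically in \cite{HJM}.

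Two exponents suggest themselves. On the one hand, \eqref{Pn} is a monotone approximation of \eqref{HJ}, and the classical benchmark for such approximations of Lipschitz solutions is $1/2$; see \cite{CL}, and \cite{BCJ} for nonlocal equations. On the other hand, the consistency error on smooth, strictly monotone profiles is $O(1/n)$, so one may hope for first-order convergence up to logarithms. We show that the first guess is too pessimistic and that the second is false.

\subsection{The error estimate}

We write $TV$ for the total variation on $\R$. Every uniform limit of functions $u_n^\circ$ has $TV\le1$, so our first result covers all data admitted in \cite[Theorem 4.1]{MPP}.

\begin{mthm}\label{A}
There is an absolute constant $C$ with the following property. Let $n\ge2$, let $\lambda$ be any load, and let $u^\circ$ have modulus of continuity $\omega$ and $TV(u^\circ)\le1$. Then, for every solution of \eqref{Pn} and all $t\ge0$, $\rho>0$,
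\[
\|u_n(t)-u(t)\|_\infty\le\|u_n^\circ-u^\circ\|_\infty+2\omega(\rho)
+C\,\frac{(\log n)^{1/3}}{n^{2/3}}\log\Big(2+\frac t{\rho^2}\Big).
\]
If $u^\circ$ is Lipschitz with constant $1/\rho$, then the term $2\omega(\rho)$ can be omitted.
\end{mthm}

Thus the dynamics adds an error $n^{-2/3+o(1)}$ for every H\"older continuous datum, and this remains true up to times $\exp(n^{o(1)})$.

For the proof we connect \eqref{Pn} to \eqref{HJ} by a family of equations, and differentiate along the family. This is Evans' nonlinear adjoint method \cite{Ev}, which was applied to numerical schemes in \cite{CGT}. The idea of passing the exponent $1/2$ by means of the entropy of the adjoint solution comes from the work of Chaintron and Daudin \cite{CD} and of Cirant and Goffi \cite{CG} on vanishing viscosity for convex Hamiltonians. Equation \eqref{HJ} is not convex, and two other properties replace convexity here. The leading part of the consistency error is the integral of an antisymmetric kernel (Lemma \ref{l:cons}). Moreover, the entropy inequality for the adjoint fails only through interactions between opposite signs, and these are controlled by the dissipation of a convex function of $u_x$ (Lemma \ref{l:ent}).

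\subsection{Lower bounds}

The exponent in Theorem \ref{A} cannot be improved, even for a single change of sign.

\begin{mthm}\label{B}
There are constants $c,C>0$ and a compactly supported Lipschitz function $u^\circ$ with $TV(u^\circ)=1$ such that, for every large even $n$, there are a smooth load $\lambda_n$ and initial particles for which
\[
\|u_n^\circ-u^\circ\|_\infty\le\frac Cn,\qquad
\|u_n(1)-u(1)\|_\infty\ge\frac{c}{n^{2/3}\log n}.
\]
Here both $u_n$ and $u$ are driven by $\lambda_n$.
\end{mthm}

The cause is an edge effect. A cloud of equal charges spreads as a semicircle, and its outermost particle trails the edge of the semicircle by a distance of order $n^{-2/3}$. The load brings a positive and a negative cloud together about $n^{1/3}$ times, each time so closely that the densities touch while the particles do not. Hence only the continuum solution loses charge.

Such a load can be imitated by polynomially many distant particles. This gives a lower bound in exactly the setting of \cite{MPP}.

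\begin{mthm}\label{C}
Let $\lambda=0$. There is a $1$-Lipschitz function $u^\circ$ with $TV(u^\circ)\le1$ such that, for infinitely many $n$, there are initial particles for which
\[
\|u_n^\circ-u^\circ\|_\infty\le\frac Cn,\qquad
\|u_n(1)-u(1)\|_\infty\ge n^{-1+1/600}.
\]
\end{mthm}

\subsection{Discussion}

\paragraph{What remains open}
Theorems \ref{A} and \ref{B} determine the worst-case error over all loads up to a factor $(\log n)^{4/3}$. The loads in Theorem \ref{B} depend on $n$, and grow polynomially with it. For $\lambda=0$ we do not determine the optimal exponent. Our results place it between $2/3$ and $1-1/600$, and we have not tried to optimize the latter number.

\paragraph{Organization of the paper}
Section \ref{s:pre} recalls the solution concepts. Section \ref{s:HJ} introduces the interpolating equations, and Section \ref{s:A} proves Theorem \ref{A}. Sections \ref{s:B} and \ref{s:C} prove Theorems \ref{B} and \ref{C}.

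\section{Solution concepts and scaling}\label{s:pre}

Constants $c,C>0$ are absolute unless stated otherwise. Statements of \cite{MPP} are numbered as in its first arXiv version.

Solutions of \eqref{Pn} are understood as in \cite[Definition 2.1]{MPP}. The trajectories are continuous and solve the ODE outside a finite set of collision times. The net charge at each collision point is conserved, and the particles that remain charged have distinct positions. For $\lambda=0$, a global solution exists and is unique up to relabeling, and neighbors of equal sign stay apart \cite[Theorem 2.4]{MPP}. The proof rests on a lower bound for the distance between such neighbors, and on bounds for the time derivatives of the moments $\sum_ix_i^k$. A load cancels in the first estimate. In the second it adds the term $k\lambda\sum_ib_ix_i^{k-1}$, which is locally bounded by Gronwall's inequality for $k=2$. Hence the same conclusions hold with a load.

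The comparison principle for \eqref{HJ} states that if a bounded subsolution $u$ and a bounded supersolution $v$ satisfy $u(0)\le u^\circ\le v(0)$ for some bounded, uniformly continuous $u^\circ$, then $u\le v$. For $\lambda=0$ see \cite[Theorem 5]{IMR} or \cite[Theorem 3.11]{MPP}. The latter proof uses the penalization $(t-s)^2/2\gamma+(x-y)^4/4\gamma$. A load contributes only the term $|\lambda(t)-\lambda(s)|\,|x-y|^3/\gamma=O(\gamma^{1/4})$, so that proof applies too. In particular, \eqref{HJ} is a contraction in the supremum norm. Existence for the data used here follows from Lemma \ref{l:basic} and approximation.

We also use \eqref{Pn} with the prefactor $1/n$ replaced by any $\e>0$. We then say that the particles have charge $\pm\e$, and the cumulative charge has jumps $\pm\e$. For $A>0$, the scaling
\begin{equation}\label{scale}
x\mapsto\sqrt A\,x,\qquad u\mapsto Au,\qquad\lambda\mapsto\sqrt A\,\lambda,\qquad t\mapsto t
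\end{equation}
preserves \eqref{HJ} and changes $\e$ into $A\e$.

\section{The interpolating Hamilton--Jacobi equations}\label{s:HJ}

In this section and the next we apply \eqref{scale} with $A=n$. Thus there are at most $n$ particles of charge $\pm1$, and $u_n$ takes integer values. We fix $T>0$ and a smooth $u^\circ$ with compactly supported derivative such that
\[
\|u_x^\circ\|_\infty\le L,\qquad TV(u^\circ)\le n .
\]

The level set formulation of \eqref{Pn} in \cite{FIM,MPP} inserts the staircase $E(h):=\lfloor h\rfloor+\frac12$ into the integral defining $\cI$. We regularize it as follows. Let $0<\delta\le\frac12\min(1,1/L)$ and $\eta:=\delta^6$. Let $E_\eta$ and $S_\eta$ be the convolutions of $E$ and $\frac12\sign$ with an even mollifier supported in $[-\eta,\eta]$. Both $S_\eta$ and $E_\eta-S_\eta$ are odd and nondecreasing, and the latter vanishes on $[-\frac12,\frac12]$. Set
\[
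\cM[v](x):=\int_\R E_\eta\big(v(x+z)-v(x)\big)k(z)\,dz,\qquad k(z):=\min(z^{-2},\delta^{-2}).
\]
Take a smooth even function $a$ with $0\le a(p)\le|p|$, and $a(p)=|p|$ for $|p|\ge\delta^2$. For $\theta\in[0,1]$ let $v=v^\theta$ solve
\begin{equation}\label{HJth}
v_t=\delta v_{xx}+a(v_x)V,\qquad V:=(1-\theta)\cI[v]+\theta\cM[v]-\lambda,\qquad v(0)=u^\circ .
\end{equation}
We abbreviate
\[
p:=v_x,\qquad z:=y-x,\qquad h=h(z):=v(y)-v(x),
\]
and $p$ without an argument means $p(x)$. The linearization of \eqref{HJth} is $\partial_t-\cA$, where
\begin{gather*}
\cA w:=\delta w_{xx}+a'(p)Vw_x+a(p)\,\pv\!\int K(x,y)\big(w(y)-w(x)\big)\,dy,\\
K(x,y):=\frac{1-\theta}{z^2}+\theta E_\eta'(h)k(z)=K(y,x)\ge0 .
\end{gather*}
It obeys the maximum principle, and $p_t=\cA p$.

Equation \eqref{HJth} is a semilinear heat equation whose nonlinearity maps $C^{j+1,\alpha}$ smoothly into $C^{j,\alpha}$. The maximum principle bounds $v$ and $p$, and then the nonlinearity is at most $C_\delta(1+\|v\|_{C^{1,\alpha}})$, with $C_\delta$ depending on the data. Duhamel's formula therefore gives a global classical solution, with bounded $x$-derivatives of all orders on $[0,T]$, which depends smoothly on $\theta$.

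\begin{lem}\label{l:basic}
The following hold on $[0,T]$.
\begin{enumerate}[(i)]
\item $|p|\le L$ and $\|p(t)\|_{L^1}\le n$, and $v(t,x)\to u^\circ(\pm\infty)$ as $x\to\pm\infty$, uniformly in $t$.
\item $v_t$ is bounded independently of $\delta$.
\item $v^0\to u$ locally uniformly as $\delta\to0$. Moreover, $TV(u(t))\le n$ and $\|u_x(t)\|_\infty^2\le n/(2t)$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) The first bound is the maximum principle. With the bounded function $\beta:=Va(p)/p$ we have $v_t=\delta v_{xx}+\beta v_x$ and $p_t=\delta p_{xx}+(\beta p)_x$, which give the other two statements.

(ii) Since $(\partial_t-\cA)v_t=-a(p)\lambda'$, it suffices to bound $|p\,\cM[u^\circ]|$ at $t=0$. There, with constants depending on $u^\circ$, we have $E_\eta(h(z))+E_\eta(h(-z))=0$ for $2\eta/|p|\le z\le c|p|$. Hence $|p\,\cM[u^\circ]|\le C(\eta\delta^{-2}+1)$.

(iii) The convergence follows from (i), (ii), the stability of viscosity solutions and uniqueness. Let $\theta=0$, and let $|p(t)|$ attain its maximum $q\ge\delta^2$ at $x$. With $R=n/q$, we have at that point
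\[
\partial_t|p|\le-q\int_{|z|>R}\big(q-|p(y)|\big)\frac{dy}{z^2}\le-q\Big(\frac{2q}R-\frac n{R^2}\Big)=-\frac{q^3}n .
\]
Thus $\|p(t)\|_\infty^2\le\max(\delta^4,n/(2t))$, and we let $\delta\to0$.
\end{proof}

The other end of the family follows the particles.

\begin{lem}\label{l:part}
$\limsup_{\delta\to0}\|u_n(T)-v^1(T)\|_\infty\le\|u_n^\circ-u^\circ\|_\infty$.
\end{lem}

\begin{proof}
Write $v=v^1$. By the symmetry $(u_n,v,\lambda)\mapsto(-u_n,-v,-\lambda)$ it suffices to bound $u_n-v$ from above. Let $u_n^*$ be the upper semicontinuous envelope in $x$. For $\alpha>0$ set
\[
\Theta(t):=\sup_{x,y}\Big(u_n^*(t,x)-v(t,y)-\frac{(x-y)^2}{2\alpha}\Big).
\]
Then $\Theta(0)\le\|u_n^\circ-u^\circ\|_\infty+\alpha L^2/2$. If $\tau$ is a collision time and $t\nearrow\tau$, then $u_n(t)=u_n(\tau)$ outside shrinking neighborhoods of finitely many points. By Lemma \ref{l:basic}, $\Theta(\tau)\le\Theta(t)+o(1)$ uniformly in $\delta$. It is therefore enough to prove that if $(t_1,t_2]$ contains no collision time and $\gamma>0$, then $\Theta(t_2)\le\Theta(t_1)+\gamma(t_2-t_1)$ for small $\delta$.

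Suppose not. We may assume that the particles are more than $\delta$ apart on $[t_1,t_2]$. By Lemma \ref{l:basic}(i), the bracket above minus $\gamma t$ attains its maximum over $[t_1,t_2]\times\R^2$ at a point $(\bar t,\bar x,\bar y)$ with $\bar t>t_1$. At $(\bar t,\bar y)$ we have $p=(\bar x-\bar y)/\alpha$ and $v_{xx}\ge-1/\alpha$. If $\bar x$ is not the position of a particle, then $p=0$ and $\gamma\le-v_t\le\delta/\alpha$, which is false for small $\delta$.

So let $\bar x=x_i(\bar t)$. After a reflection, $b_i=1$, and then maximality in $x$ gives $p\ge0$. Differentiating along $x_i(t)$ we find
\[
\gamma\le-v_t-p\dot x_i\le\frac\delta\alpha-a(p)\big(\cM[v](\bar y)-\lambda\big)+p\Big(\sum_{j\ne i}\frac{b_j}{x_j-x_i}-\lambda\Big).
\]
If $p\le\delta^2$, the right-hand side is $O(\delta)$, because $\int k=4/\delta$. Otherwise put $\xi=2\eta/p$, and consider the integer-valued function $W(z):=u_n^*(\bar t,\bar x+z)-u_n^*(\bar t,\bar x)$. Comparison with the point $(\bar x+z-\xi,\bar y+z)$ gives, for small $\delta$,
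\[
v(\bar t,\bar y+z)-v(\bar t,\bar y)\ge W(z-\xi)+p\xi-\frac{\xi^2}{2\alpha}\ge W(z-\xi)+\eta .
\]
Consequently
\[
\cM[v](\bar y)\ge\int\big(W(z-\xi)+\tfrac12\big)k(z)\,dz
\ge\int\big(W+\tfrac12\big)k-\frac{n\xi}{\delta^2}
=\sum_{j\ne i}\frac{b_j}{x_j-x_i}-\frac{2n\delta^4}p .
\]
Hence $\gamma\le\delta/\alpha+2n\delta^4$. In both cases we reach a contradiction as $\delta\to0$.
\end{proof}

\section{The error estimate}\label{s:A}

\begin{prop}\label{p:main}
If $L^2T\le n$, then $\|v^1(T)-v^0(T)\|_\infty\le C(n\log n)^{1/3}$ for all small $\delta$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{A}]
Proposition \ref{p:main} and Lemmas \ref{l:basic} and \ref{l:part} give, in the scaled variables,
\begin{equation}\label{step}
\|u_n(T)-u(T)\|_\infty\le\|u_n^\circ-u^\circ\|_\infty+C(n\log n)^{1/3}\qquad\text{if }L^2T\le n .
\end{equation}
By approximation and contraction, \eqref{step} and the bounds on $u$ in Lemma \ref{l:basic}(iii) hold for every $L$-Lipschitz datum with $TV\le n$. A Lipschitz constant $1/\rho$ in the original variables becomes $L=\sqrt n/\rho$, so \eqref{step} applies up to time $\rho^2$. By Lemma \ref{l:basic}(iii) it can be applied again on any interval $[s,2s]$. We reach time $t$ in at most $C\log(2+t/\rho^2)$ steps, which proves the Lipschitz case.

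In general we replace $u^\circ$ by $x\mapsto\frac1\rho\int_x^{x+\rho}u^\circ$. This function has Lipschitz constant at most $1/\rho$ and $TV\le1$, and it lies within $\omega(\rho)$ of $u^\circ$. The contraction property completes the proof.
\end{proof}

The rest of the section proves Proposition \ref{p:main}.

\subsection{The adjoint equation}

Fix $\theta\in(0,1)$ and put $\theta_*:=\min(\theta,1-\theta)$. Let $\sigma$ solve $-\sigma_t=\cA^*\sigma$ on $[0,T]$, where $\sigma(T)$ is an arbitrary smooth, compactly supported probability density. Read backward in time, this is a lower-order perturbation of the heat equation, so $\sigma(t)$ and its $x$-derivatives are integrable. By duality, $\sigma\ge0$ and $\int\sigma(t)=1$. Differentiating \eqref{HJth} in $\theta$ gives
\begin{equation}\label{dual}
\int\sigma(T)\,\partial_\theta v(T)\,dx=\iint\sigma r,\qquad r:=a(p)\big(\cM[v]-\cI[v]\big).
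\end{equation}
Here and below, $\iint$ without differentials denotes integration over $(0,T)\times\R$.

We introduce a threshold $P\ge16\delta^2$ for the slope, to be chosen at the end. Define $B$ by
\[
B''(p)=\frac1{P^2+p^2},\qquad B(0)=B'(0)=0,
\]
so that $0\le B(p)\le\pi|p|/(2P)$. For a function $F$ write $F(q\,|\,p):=F(q)-F(p)-F'(p)(q-p)$. With $m:=\max(P,|p|)$ and the convex function $g(s):=s^2/(1+s)$, we have
\begin{equation}\label{breg}
B(q\,|\,p)\ge c\,g\Big(\frac{|q-p|}m\Big),\qquad\text{and}\qquad
B(q\,|\,p)\ge|B'(p)q|\ge\frac{c\,|pq|}{mP}\quad\text{if }pq\le0 .
\end{equation}
The first bound follows from $B''\ge1/(5m^2)$ on $[p-m,p+m]$ and convexity. Define
\[
D_0:=a(p)\int B\big(p(y)\,|\,p\big)\frac{dy}{z^2},\qquad
D_1:=a(p)\int B\big(p(y)\,|\,p\big)E_\eta'(h)k(z)\,dy .
\]
Since $p_t=\cA p$,
\[
D:=(\cA-\partial_t)B(p)=\delta B''(p)p_x^2+(1-\theta)D_0+\theta D_1 .
\]
Thus $\frac d{dt}\int\sigma B(p)=-\int\sigma D$, and therefore
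\begin{equation}\label{diss}
\iint\sigma D\le\frac{CL}P,\qquad \iint\sigma(D_0+D_1)\le C\Lambda,\qquad\text{where }\Lambda:=\frac L{\theta_*P}.
\end{equation}

\subsection{The consistency error}

The function $\psi(h):=E_\eta(h)-S_\eta(h)-h$ is odd, equals $-h$ on $[-\frac12,\frac12]$, and satisfies $|\psi(h)|\le\min(1,2|h|)$. Let $\bar p:=h/z$ be the mean slope between $x$ and $y$, and set
\begin{gather*}
G:=\big\{(x,y):\ |\bar p|\ge P/2,\ \ |p(x)-\bar p|+|p(y)-\bar p|\le|\bar p|/2\big\},\\
J(x,y):=\mathbf 1_G\,\frac{|\bar p|\,\psi(h)}{z^2}\Big(1-\frac{p(x)p(y)}{\bar p^2}\Big),\qquad j(x):=\int J(x,y)\,dy .
\end{gather*}
The set $G$ is symmetric and $J(y,x)=-J(x,y)$. On $G$ the numbers $|p(x)|$, $|p(y)|$, $|\bar p|$ are comparable and at least $P/4$. At each time, $J$ is bounded and compactly supported.

\begin{lem}\label{l:cons}
At every point,
\[
|r-j|\le C(P^2+D_0+D_1+\delta),\qquad \int J^2z^2\,dy\le C|p|D_0,\qquad |j|\le C(p^2+D_0).
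\]
\end{lem}

\begin{proof}
Fix $x$. By symmetry assume $p=p(x)\ge0$. Put
\[
e(z):=\frac{|p(y)-p|+|\bar p-p|}m,\qquad\Gamma:=\int g(e(z))\frac{dz}{z^2}.
\]
Since $\bar p=\int_0^1p(x+sz)\,ds$, Jensen's inequality and \eqref{breg} give
\begin{equation}\label{Gam}
a(p)\Gamma\le CD_0,\qquad g\big(|\bar p-p|/m\big)\le|z|\Gamma .
\end{equation}
On $G$ we have $m\le4p$, $e\le C$ and $|J|\le Cp\min(1,p|z|)\,e/z^2$. This gives the second assertion. By Cauchy--Schwarz it also gives $|j|\le Cp\sqrt{p\Gamma}$, and hence the third.

For the first assertion, note that $E_\eta(h)=S_\eta(h)$ for $|z|\le\delta$. Hence $r=r_1+r_2$, where
\[
r_1:=a(p)\int S_\eta(h)k\,dz,\qquad r_2:=a(p)\,\pv\!\int\psi(h)\frac{dz}{z^2}.
\]
For $p>0$ let $z_0:=2\eta/p$. The range $|z|\le z_0$ contributes at most $2\eta/\delta^2\le\delta$ to $|r_1|$.

\smallskip
\emph{The case $p\ge P$.} Here $m=p$. Let $d:=1/(20\Gamma)$; note that $\Gamma>0$ because $v$ is bounded. By \eqref{Gam}, $|\bar p-p|\le p/4$ for $|z|\le d$, and $p/d\le CD_0$. The range $|z|>d$ contributes at most $Cp/d$ to each of $r_1$, $r_2$ and $j$. For $z_0\le|z|\le d$ we have $S_\eta(h)=\frac12\sign z$. Hence $|r_1|\le CD_0+\delta$.

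Let $\Psi$ be an even primitive of $\psi(h)/h^2$ on $\R\setminus\{0\}$. Near $0$ it equals $-\log|h|$ up to a constant, and $h(z)/h(-z)\to-1$ as $z\to0$. Since $h'(z)=p(y)$,
\[
\Big|\pv\!\int_{-d}^d\psi(h)\frac{p(y)}{\bar p^2}\frac{dz}{z^2}\Big|=\big|\Psi(h(d))-\Psi(h(-d))\big|\le\frac C{pd}.
\]
Subtracting $p^2$ times this integral, we obtain
\[
r_2=\int_{-d}^d\frac{p\,\psi(h)}{z^2}\Big(1-\frac{p\,p(y)}{\bar p^2}\Big)dz+O(D_0).
\]
The bracket is $O(e)$. If $(x,y)\in G$, the integrand differs from $J$ by $O(pe^2/z^2)$, and $e\le C$. If $(x,y)\notin G$, then $e\ge3/16$. In both cases the difference is $O(p\,g(e)/z^2)$. Therefore $|r_2-j|\le CD_0$.

\smallskip
\emph{The case $p<P$.} Here $m=P$. We already know that $|j|\le C(P^2+D_0)$, so it suffices to bound $r_2$ and $r_1$.

For $|z|\le1/(4P)$ we have $|pz|\le\frac14$. Distinguishing $|h|\le\frac12$ and $|h|>\frac12$, we find
\[
|\psi(h)+pz|\le C|h-pz|\le CP|z|e\le C\big(P^2z^2+g(e)\big).
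\]
For larger $z$ we use $|\psi|\le1$. This gives $|r_2|\le Ca(p)(P+\Gamma)\le C(P^2+D_0)$.

We always have $|r_1|\le2p/\delta$, which suffices if $p\le\delta^2$. Let $p>\delta^2$. If $h(z_0)<\eta$ or $h(-z_0)>-\eta$, then $|\bar p-p|\ge p/2$ at that point, and \eqref{Gam} gives
\[
D_0\ge\frac{c\,p^3}{P^2z_0}\ge\frac{c\,p^2}{P^2\delta^2},\qquad\text{so that}\qquad|r_1|\le CP\sqrt{D_0}.
\]
Otherwise the function $\phi(z):=\frac12-S_\eta(h)\sign z\ge0$ vanishes at $\pm z_0$. Let $p(y)_-$ be the negative part of $p(y)$, and put $Y:=\int E_\eta'(h)\,p(y)_-\,k\,dz$. The derivative of $\phi$ with respect to $|z|$ is at most $E_\eta'(h)p(y)_-$, and $k$ is nonincreasing in $|z|$. Hence $\phi k\le\min(Y,z^{-2})$ for $|z|\ge z_0$, and so $|r_1|\le\delta+4p\sqrt Y$. By the second bound in \eqref{breg}, $D_1\ge cp^2Y/P^2$. Thus $|r_1|\le\delta+CP\sqrt{D_1}$.
\end{proof}

\subsection{An entropy estimate}

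Since $J$ is antisymmetric, $\int\sigma j$ involves only differences of $\sigma$. The next lemma controls these where the slope is not small.

\begin{lem}\label{l:ent}
Let $P\le4L$, and let $\varphi:[0,\infty)\to[0,1]$ be Lipschitz and nondecreasing. With $Z_t:=\{x:|p(t,x)|\ge P/8\}$,
\[
\int_0^T\!\!\int_{Z_t}\int_{Z_t}\min\big(|p(x)|,|p(y)|\big)\,
\frac{\big(\sigma(x)-\sigma(y)\big)\big(\varphi(\sigma(x))-\varphi(\sigma(y))\big)}{z^2}\,dx\,dy\,dt\le C\Lambda .
\]
\end{lem}

\begin{proof}
We may assume that $\varphi$ is smooth. Let $\Phi(\sigma):=\int_0^\sigma\varphi$. Then both $\Phi$ and $\sigma\Phi'-\Phi$ lie in $[0,\sigma]$. Since $K$ is symmetric,
\[
\cA^*\sigma=\delta\sigma_{xx}-a'(p)V\sigma_x+\pv\!\int K\,a(p(y))\big(\sigma(y)-\sigma(x)\big)dy+\Omega\sigma,
\]
where $\Omega:=-(a'(p)V)_x+\pv\int K\big(a(p(y))-a(p)\big)dy$. It follows that
\begin{equation}\label{kato}
-\partial_t\Phi(\sigma)\le\cA^*\Phi(\sigma)-\int K\,a(p(y))\,\Phi\big(\sigma(y)\,|\,\sigma(x)\big)\,dy+\sigma\Omega_+ .
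\end{equation}

Choose $\zeta:\R\to[0,1]$ with $\zeta(p)=0$ for $|p|\le P/16$, $\zeta(p)=1$ for $|p|\ge P/8$, and $|\zeta''|\le CB''$. Then $|(\cA-\partial_t)\zeta(p)|\le CD$. Where $\zeta(p)>0$, the function $a'(p)=\sign p=:s$ is locally constant. As $V_x=\pv\int K(p(y)-p)\,dy$, we get there
\[
\Omega=\int K\big(a(p(y))-s\,p(y)\big)dy\le2\int K\,\big(s\,p(y)\big)_-\,dy\le CD,
\]
by the second bound in \eqref{breg}. Multiply \eqref{kato} by $\zeta(p)$, integrate, and use \eqref{diss}. This yields
\[
\iint\zeta(p)\Big(\int K\,a(p(y))\,\Phi\big(\sigma(y)\,|\,\sigma(x)\big)\,dy\Big)\le1+C\iint\sigma D\le\frac{CL}P .
\]
Finally we restrict to $x,y\in Z_t$, use $K\ge\theta_*/z^2$, and symmetrize in $x$ and $y$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:main}]
Enlarging $L$, we may assume $L^2T=n$. Choose
\[
P:=\Big(\frac{L\sqrt{\log n}}{\theta_*T}\Big)^{1/3},\qquad\text{so that}\qquad
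P^2T=\Lambda\sqrt{\log n}=\theta_*^{-2/3}(n\log n)^{1/3}.
\]
For small $\delta$ we have $P\ge16\delta^2$ and $P^2\ge\delta$ for all $\theta$. We claim that
\begin{equation}\label{claim}
\Big|\iint\sigma j\Big|\le C\big(P^2T+\Lambda\sqrt{\log n}\big).
\end{equation}
Given this, \eqref{dual}, \eqref{diss} and Lemma \ref{l:cons} show that $\|\partial_\theta v(T)\|_\infty\le C\theta_*^{-2/3}(n\log n)^{1/3}$, because $\sigma(T)$ is arbitrary. Integration over $\theta\in(0,1)$ then proves the proposition.

If $P>4L$, then $j=0$. So let $P\le4L$, and put $s_0:=P^3/(16nL^2)$ and $s_1:=16L^2/P$. Then $n\le s_1/s_0\le Cn^3$. We split
\[
\sigma=\min(\sigma,s_0)+(\tilde\sigma-s_0)+(\sigma-s_1)_+,\qquad\tilde\sigma:=\min\big(\max(\sigma,s_0),s_1\big).
\]

\emph{Small values.} The function $j(t)$ vanishes outside $\{|p|\ge P/4\}$, a set of measure at most $4n/P$. By Lemma \ref{l:cons} and \eqref{diss},
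\[
\iint\min(\sigma,s_0)|j|\le CL^2s_0\frac nPT+C\Lambda\le C(P^2T+\Lambda).
\]

\emph{Intermediate values.} We have
\[
\big(\tilde\sigma(x)-\tilde\sigma(y)\big)^2\le\big(\sigma(x)+\sigma(y)\big)\big(\sigma(x)-\sigma(y)\big)\big(\log\tilde\sigma(x)-\log\tilde\sigma(y)\big).
\]
Use the antisymmetry of $J$, the Cauchy--Schwarz inequality, Lemma \ref{l:cons}, and Lemma \ref{l:ent} with $\varphi(\sigma)=\log(\tilde\sigma/s_0)/\log(s_1/s_0)$. This gives
\begin{align*}
\Big|\iint(\tilde\sigma-s_0)j\Big|
&=\frac12\Big|\int_0^T\!\!\int_G\big(\tilde\sigma(x)-\tilde\sigma(y)\big)J\,dx\,dy\,dt\Big|\\
&\le C(\Lambda\log n)^{1/2}\Big(\iint\sigma D_0\Big)^{1/2}\le C\Lambda\sqrt{\log n}.
\end{align*}

\emph{Large values.} Let $H:=\{|p|\ge P/4,\ \sigma>s_1\}$. Apply Lemma \ref{l:ent} with $\varphi=0$ on $[0,s_1/2]$ and $\varphi=1$ on $[s_1,\infty)$. Fix $(t,x)\in H$. Since $\int\sigma=1$, the points $y$ with $|z|\le2/s_1$ and $\sigma(y)\le s_1/2$ form a set of measure at least $2/s_1$. If such a $y$ lies in $Z_t$, the integrand in Lemma \ref{l:ent} is at least $cPs_1^2\sigma(x)$. If it does not, the same lower bound holds for the integrand of $\sigma(x)D_0(x)$, by \eqref{breg}. Hence $Ps_1\iint\mathbf 1_H\sigma\le C\Lambda$, and
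\[
\iint(\sigma-s_1)_+|j|\le CL^2\iint\mathbf 1_H\sigma+C\Lambda\le C\Lambda .
\]
This proves \eqref{claim}.
\end{proof}

\section{Optimality of the exponent}\label{s:B}

By Theorem \ref{A}, the continuum solution is the limit of particle systems with charges $\pm1/m$ as $m\to\infty$. We obtain both lower bounds by comparing these systems with the one for $m=1$.

\subsection{Particles of one sign}

We call $y_1<\dots<y_M$ a \emph{free system} if $\dot y_i=\e\sum_{j\ne i}(y_i-y_j)^{-1}$.

\begin{lem}\label{l:order}
Let $y$ be a free system, and let $x$ solve the same equations with additional forces $F_i(t)\ge f(t)$. In both systems, particles may be deleted from the right end, provided that $y_i$ is not deleted before $x_i$. If $x_i(0)\ge y_i(0)$ for all $i$, then $x_i(t)\ge y_i(t)+\int_0^tf$ as long as $x_i$ is present.
\end{lem}

\begin{proof}
Let $i$ minimize $x_i-y_i$ among the indices present in $x$. Then $(x_i-x_j)^{-1}\ge(y_i-y_j)^{-1}$ for all other such indices $j$. The remaining $y_j$ push $y_i$ to the left. Hence $\dot x_i-\dot y_i\ge f$.
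\end{proof}

We also use the mirror image of this lemma. Let $h_1^M<\dots<h_M^M$ be the zeros of the Hermite polynomial $He_M$, for the weight $e^{-x^2/2}$. They are symmetric and satisfy
\begin{equation}\label{herm}
\sum_{j\ne i}\frac1{h_i^M-h_j^M}=\frac{h_i^M}2,\qquad h_M^M<2\sqrt M,\qquad
M^{1/6}\big(2\sqrt M-h_M^M\big)\to2.338\ldots;
\end{equation}
see \cite[Sections 6.2, 6.32 and 6.7]{Sz}. Thus $\sqrt{\e t}\,h_i^M$ is a free system. By comparison with its translates,
\begin{equation}\label{spread}
\text{a free system of total charge $q$ spreads by at most $2\sqrt{qt}$ on either side.}
\end{equation}
We need one more classical estimate:
\begin{equation}\label{count}
\sup_x\Big|\#\{i:h_i^M\le x\}-\int_{-\infty}^x\varsigma_M\Big|\le C,\qquad\varsigma_M(x):=\frac1\pi\sqrt{(M-x^2/4)_+}.
\end{equation}
To verify it, let $\nu:=(M+\frac12-x^2/4)^{1/2}$. In the variable $\int\nu\,dx$, whose range has length $\pi(M+\frac12)$, the function $w=\nu^{1/2}He_Me^{-x^2/4}$ solves $w''+(1+\nu^{-3/2}(\nu^{-1/2})_{xx})w=0$. Since $\nu^{-1/2}$ is convex, consecutive zeros are at most $\pi$ apart. By \eqref{herm} the extreme zeros are within $C$ of the ends of the range. Hence the $i$th zero is at distance $\pi i+O(1)$ from the left end, which gives \eqref{count}.

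\subsection{Two grazing clouds}

Let $N$ be a large integer, and set
\[
\ell:=\tfrac12N^{-1/6},\qquad \xi:=\frac{\ell}{4\sqrt N}=\tfrac18N^{-2/3},\qquad K:=\lfloor\xi^{-1/2}\rfloor,
\]
\[
\gamma(t):=-2\sqrt{N(1+t)}+\ell t-N^3\sin^2(\pi Kt),\qquad\lambda^N:=\gamma' .
\]
Then $|\lambda^N|+|(\lambda^N)'|\le N^4$ on $[0,1]$. For an integer $m\ge1$, the \emph{clouds} consist of $Nm$ particles of charge $1/m$ starting at $-2\sqrt N+h_i^{Nm}/\sqrt m$, and of their mirror images with charge $-1/m$. By \eqref{count}, their cumulative charge is within $C/m$ of that of the density
\begin{equation}\label{clouds}
\varsigma_N(x+2\sqrt N)-\varsigma_N(x-2\sqrt N).
\end{equation}

\begin{prop}\label{p:trap}
Let the clouds evolve on $[0,1]$ with the load replaced by a field $F(t,x)$, which may depend on $m$ and satisfies $|F-\lambda^N|\le N^{-1/2}$ for $|x|\le2N^3$. Then:
\begin{enumerate}[(i)]
\item all particles stay in $|x|\le\frac32N^3$;
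\item for $m=1$ there is no collision;
\item for large $m$, each cloud loses a charge of at least $cN^{1/3}/\log N$.
\end{enumerate}
Statement (i) holds up to any time until which the bound on $F$ holds.
\end{prop}

\begin{proof}[Proof of Theorem \ref{B}]
Take $F=\lambda^N$, and let $u$ solve \eqref{HJ} with this load and initial density \eqref{clouds}. Letting $m\to\infty$ in (iii) gives $\max u(1)\le N-cN^{1/3}/\log N$. By (ii), the cumulative charge for $m=1$ still has maximum $N$ at time $1$. Now apply \eqref{scale} with $A=1/n$ and $n=2N$. The rescaled density \eqref{clouds} does not depend on $N$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:trap}]
The positive particles $x_1<x_2<\dots$ stay to the left of the negative ones. The $i$th positive particle from the left can annihilate only with the $i$th negative particle from the right. Attraction pulls the positive particles to the right. Hence Lemma \ref{l:order} gives
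\begin{equation}\label{lowx}
x_i(t)\ge y_i(t)+\gamma(t)-N^{-1/2},
\end{equation}
where $y$ is the free system starting at $h_i^{Nm}/\sqrt m$. The mirrored bound holds for the negative particles. Since $|y_i|\le2\sqrt{2N}$, this proves (i).

For (ii), put $d(t):=\ell+N^3\sin^2(\pi Kt)$. As long as both clouds stay outside $(-d(t),d(t))$, the time integral of the attraction on any particle is at most
\[
\int_0^1\frac N{2d(t)}\,dt=\frac N{2\sqrt{\ell(\ell+N^3)}}=o(\ell).
\]
By \eqref{herm}, $h_N^N\le2\sqrt N-3\ell$. The mirrored Lemma \ref{l:order} therefore gives
\[
x_N(t)\le\sqrt{1+t}\,h_N^N+\gamma(t)+o(\ell)\le-d(t)-\ell+o(\ell),
\]
and similarly for the negative cloud. So the clouds stay outside $(-d(t),d(t))$ up to time $1$.

For (iii), modify $y$ by deleting, at each time $t=k/K$ with $K/2\le k\le K$, its particles to the right of $2\sqrt{N(1+t)}-\ell/4$. When $y_i$ is deleted, the right-hand side of \eqref{lowx} is at least $\ell/4-N^{-1/2}>0$. Together with the mirrored bound, this shows that $x_i$ has already been annihilated. By induction on $k$, Lemma \ref{l:order} continues to apply, and \eqref{lowx} holds for the modified $y$. Thus each cloud loses at least as much charge as $y$. We conclude by Lemma \ref{l:chop} below, applied to $y/\sqrt N$ with $s=1+t$.
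\end{proof}

\begin{lem}\label{l:chop}
Let $\xi>0$ be small, $K=\lfloor\xi^{-1/2}\rfloor$ and $s_k:=1+k/K$. Start a free system with $\e=1/M$ at time $s=1$ from $h_i^M/\sqrt M$. At each $s_k$ with $K/2\le k\le K$, delete the particles to the right of $2\sqrt{s_k}-\xi$. Then, for large $M$, the deleted charge is at least $c\xi/|\log\xi|$.
\end{lem}

\begin{proof}
Let $\mu_k$ be the charge deleted at $s_k$. We show that, for an absolute $\kappa>0$ and large $M$,
\begin{equation}\label{conv}
\sum_{K/2\le j\le k}\frac{\mu_j}{k-j+1}\ge\kappa\xi^{3/2}\qquad\text{for }K/2\le k\le K .
\end{equation}
Summation over $k$ then gives $(1+\log K)\sum_j\mu_j\ge cK\xi^{3/2}$, which is the assertion.

We use the complex Burgers equation for the Cauchy transform, as in \cite{RS}. Between deletions, $G(s,z):=\e\sum_i(z-y_i)^{-1}$ satisfies
\[
G_s+GG_z=-\tfrac\e2G_{zz}.
\]
All particles lie in $(-\infty,2\sqrt s]$. To see this, label them from the right, relabel after each deletion, and compare with the system without deletions by the mirrored Lemma \ref{l:order}. By \eqref{count}, $G(1,\omega+1/\omega)=1/\omega+o(1)$ for $|\omega|>1$. In this proof $o(1)$ refers to $M\to\infty$.

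Suppose that \eqref{conv} fails for some $k$. Fix a small $\alpha>0$, and let $w_1,w_2$ be the points in the first quadrant with $w_1^2=-\frac12+i\alpha$ and $w_2^2=i$. For $w\in\{w_1,w_2\}$ set
\[
\omega:=\sqrt{s_k}+s_k^{1/4}\sqrt\xi\,w,\qquad z(s):=\omega+\frac s\omega=2\sqrt s+\frac{(\omega-\sqrt s)^2}\omega,\qquad1\le s\le s_k .
\]
The last fraction has argument in $(0,2\arg w]$ and modulus at least $c((s_k-s)^2+\xi)$. Hence
\[
\operatorname{dist}\big(z(s),(-\infty,2\sqrt s]\big)\ge c_\alpha\big((s_k-s)^2+\xi\big).
\]
Let $\dot Z=G(s,Z)$ with $Z(1)=z(1)$. As long as $|Z-z|\le c_\alpha\xi/2$, the velocity $\dot Z$ changes by $o(1)$ between deletions, and it jumps by at most $C_\alpha\mu_j/(s_k-s_j)^2$ at $s_j<s_k$. Since \eqref{conv} fails,
\begin{align*}
|\dot Z-1/\omega|&\le C_\alpha K^2\sum_{j<k}\frac{\mu_j}{(k-j)^2}+o(1)\le C_\alpha\kappa\sqrt\xi+o(1),\\
|Z-z|&\le C_\alpha K\sum_{j<k}\frac{\mu_j}{k-j}+o(1)\le C_\alpha\kappa\xi+o(1).
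\end{align*}
If $\kappa$ and $\xi$ are small in terms of $\alpha$, these bounds persist up to $s_k$. Just before the $k$th deletion, the endpoints $Z_1,Z_2$ corresponding to $w_1,w_2$ then satisfy
\[
\big|Z_l-2\sqrt{s_k}-\xi w_l^2\big|\le\frac{\alpha\xi}2,\qquad c\sqrt\xi\le-\operatorname{Im}G(Z_l)\le C\sqrt\xi\qquad(l=1,2),
\]
with $c,C$ independent of $\alpha$. For $y\le2\sqrt{s_k}-\xi$ we have $|Z_2-y|\le C|Z_1-y|$. Separating the deleted particles from the others, we obtain
\[
c\sqrt\xi\le\e\sum_i\frac{\operatorname{Im}Z_1}{|Z_1-y_i|^2}
\le\frac{\mu_k}{\operatorname{Im}Z_1}+C\,\frac{\operatorname{Im}Z_1}{\operatorname{Im}Z_2}\,|\operatorname{Im}G(Z_2)|
\le\Big(\frac{2\kappa}\alpha+C\alpha\Big)\sqrt\xi .
\]
This is false if first $\alpha$ and then $\kappa$ are chosen small.
\end{proof}

\section{Failure of first-order convergence without a load}\label{s:C}

We now generate $\lambda^N$ by additional particles. Two heavy positive blocks create a field that almost vanishes near the origin. Far from the origin, this field drives pairs of light, opposite blocks into each other at prescribed times. At the origin, the field of each pair is close to a piecewise linear function of time.

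Let $s_j:=jN^{-5}$. Interpolate $\lambda^N$ linearly between the nodes $s_j\in[0,1]$, and let the interpolant reach zero at the next node. This gives numbers $\alpha_j$, $1\le j\le N^5+1$, with
\begin{equation}\label{spline}
\Big|\lambda^N(t)-\sum_j\alpha_j(s_j-t)_+\Big|\le\frac1N\quad\text{on }[0,1],\qquad\sum_j|\alpha_j|\le CN^9 .
\end{equation}
We discard the indices with $\alpha_j=0$. Put $X:=N^{100}$, $Q:=N^{180}$, $d:=N^{70}$, and
\[
X_j:=\sign(\alpha_j)\Big(1+\frac j{N^5+1}\Big)X,\qquad
g_j:=\frac Q{X_j-3X}+\frac Q{X_j+3X},\qquad
M_j:=\Big\lceil-\frac{\alpha_jX_j^2}{2g_j}\Big\rceil .
\]
Then $\alpha_jg_j<0$, $\frac14N^{80}\le|g_j|\le\frac45N^{80}$, and $\sum_jM_j\le CN^{129}\le d^2$. Let $U_N$ be the cumulative charge of the following groups:
\begin{itemize}
\item the clouds \eqref{clouds};
\item two heavy blocks, each of charge $Q$, uniform on the intervals of radius $\sqrt Q$ around $\pm3X$;
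\item for each $j$, a pair of blocks of charge $\pm M_j$, uniform on the intervals of length $d$ around $X_j\mp g_js_j$.
\end{itemize}
The blocks are disjoint, $TV(U_N)\le3Q$, and $|U_N'|\le\sqrt Q$. To discretize with charges $\pm1/m$, we divide each block into cells of that charge and place the particles at their midpoints. The clouds are discretized as before. The error in the cumulative charge is at most $C/m$.

\begin{prop}\label{p:control}
Let $N$ be large and $m\ge1$. Let this configuration evolve on $[0,1]$ with the load replaced by any field bounded by $1/N$. Then all particles stay in $(-4X,4X)$, only the clouds enter $|x|\le2N^3$, and the field acting on the clouds satisfies the hypothesis of Proposition \ref{p:trap}.
\end{prop}

\begin{proof}
Consider the maximal time interval on which the heavy particles are within $4\sqrt Q$ of $\pm3X$, the particles of pair $j$ are within $N^{80}$ of $X_j$, and the clouds lie in $|x|\le2N^3$. We improve all three bounds, so that this interval is $[0,1]$.

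On this interval the groups are separated, so each pair remains neutral. Hence the pairs together exert a field of at most $C\sum_jM_jN^{80}/X^2\le CN^9$ on a heavy particle. They exert at most $CN^{19}$ on each other, since their distances exceed $cXN^{-5}$. The clouds exert a field of at most $1$ on the other groups.

\smallskip
\emph{The heavy blocks.} Each of them feels an outside field $O(N^{80})$. By Lemma \ref{l:order} and \eqref{spread}, it stays within $3\sqrt Q+CN^{80}<4\sqrt Q$ of its initial center. Next regard both blocks as one system. By Lemma \ref{l:order}, its particles stay within $CN^9$ of its free evolution, which is symmetric and so exerts no field at the origin. Their field on $|x|\le2N^3$ is therefore at most $CN^9Q/X^2\le1/N$.

\smallskip
\emph{The pairs.} The outside field on pair $j$ is $g_j+O(Q^{3/2}/X^2+N^{19})=g_j+O(d)$. Suppose that $g_j>0$, so that the positive block is on the left; the other case is symmetric. By Lemma \ref{l:order}, \eqref{spread} and $M_j\le d^2$, the surviving positive particles lie to the right of $X_j-g_j(s_j-t)-Cd$, and the negative ones lie to the left of $X_j+g_j(s_j-t)+Cd$. Since the blocks keep their order, all particles of the pair are within
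\[
e_j+Cd<N^{80},\qquad e_j:=g_j(s_j-t)_+,
\]
of $X_j$. As long as the two blocks are at least $d$ apart, their attraction is at most $M_j/d\le d$, and Lemma \ref{l:order} gives the reverse bounds as well. Consequently, at every time, either the blocks are intact and lie within $Cd$ of $X_j\mp e_j$, or $e_j\le Cd$. In both cases their field on $|x|\le2N^3$ is
\[
-\frac{2M_je_j}{X_j^2}+O\Big(\frac{M_jd}{X^2}\Big)=\alpha_j(s_j-t)_++O\Big(\frac{M_jd+N^{80}}{X^2}\Big).
\]
The errors sum to $O(1/N)$.

\smallskip
\emph{The clouds.} By \eqref{spline}, the outside field on $|x|\le2N^3$ is $\lambda^N+O(1/N)$. Proposition \ref{p:trap}(i) now improves the last bound.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
Let $n_0:=1$ and $n_k:=6n_{k-1}N_k^{180}$, where the integers $N_k$ increase rapidly. Define
\[
\phi_k(x):=\frac1{n_k}U_{N_k}\big(\sqrt{n_k}\,(x-R_k)\big),\qquad u^\circ:=\sum_{k\ge1}\phi_k .
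\]
Let $I_k$ be the interval of radius $4N_k^{100}/\sqrt{n_k}$ around $R_k$. We choose the $R_k$ so that $I_k$ has distance at least $N_k\sqrt{n_k}$ from every other $I_j$. Each $\phi_k$ is $1$-Lipschitz, its derivative is supported in $I_k$, and $TV(\phi_k)\le1/(2n_{k-1})$. Hence $u^\circ$ is $1$-Lipschitz, $TV(u^\circ)\le1$, and $\|\sum_{j>k}\phi_j\|_\infty\le1/n_k$.

Fix $k$, and let $\tilde u$ solve \eqref{HJ} with $\lambda=0$ and datum $\phi_1+\dots+\phi_k$. By contraction, $\|u(1)-\tilde u(1)\|_\infty\le1/n_k$. Since $n_j$ divides $n_k$ for $j\le k$, we can discretize each of $\phi_1,\dots,\phi_k$ as above with charges $\pm1/(mn_k)$. After adding neutral particles, this is an initial state for $(P_{mn_k})$, with error at most $C/(mn_k)$.

As long as the particles of each $\phi_j$ stay in $I_j$, the field exerted on $I_j$ by the others is at most $1/(N_j\sqrt{n_j})$. Under \eqref{scale} with $A=n_j$ this becomes $1/N_j$. So Proposition \ref{p:control} keeps the particles inside these intervals, and it applies to all $j\le k$ up to time $1$.

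Consider the maximum of the cumulative charge at time $1$ over $|x-R_k|\le2N_k^3/\sqrt{n_k}$. It equals the surviving charge of the positive cloud, plus a constant independent of $m$. Use Proposition \ref{p:trap}(ii) for $m=1$, and Proposition \ref{p:trap}(iii) with Theorem \ref{A} for $m\to\infty$. We obtain
\[
\|u_{n_k}(1)-u(1)\|_\infty\ge\|u_{n_k}(1)-\tilde u(1)\|_\infty-\frac1{n_k}\ge\frac1{n_k}\Big(\frac{cN_k^{1/3}}{\log N_k}-1\Big).
\]
Since $180/600<1/3$, this exceeds $n_k^{-1+1/600}$ if $N_k$ is large in terms of $n_{k-1}$. Finally, $\|u_{n_k}^\circ-u^\circ\|_\infty\le C/n_k$.
\end{proof}

\end{document}
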